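\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\sH}{{\mathscr H}}
\newcommand{\sS}{{\mathscr S}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\D}{\nabla}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sec}{\operatorname{Sec}}
\newcommand{\Sym}{\operatorname{Sym}}
\DeclareMathOperator*{\els}{ess\,lim\,sup}
\DeclareMathOperator*{\eli}{ess\,lim\,inf}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Viscosity solutions on Alexandrov spaces]{Viscosity solutions on Alexandrov spaces: well-posedness, Gromov--Hausdorff stability and the Harnack inequality}
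\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study fully nonlinear, possibly degenerate, second order parabolic equations on Alexandrov spaces without boundary and with curvature bounded from below. On Riemannian manifolds with such a curvature bound, Kim and Lee proved the Harnack inequality for viscosity solutions of uniformly parabolic equations. We define viscosity solutions on Alexandrov spaces, prove that the Cauchy problem on a compact space is well posed, and show that its solution depends continuously on the space under noncollapsed Gromov--Hausdorff convergence. The last result appears to be new even for smooth manifolds. In the uniformly parabolic case we also prove the Krylov--Safonov Harnack inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

This paper is concerned with second order nonlinear parabolic equations on singular spaces. Throughout, $X$ is a complete Alexandrov space of finite dimension $n\ge2$, with curvature $\ge-\kappa$ for some $\kappa\ge0$, and without boundary. This class contains the complete manifolds with $\Sec\ge-\kappa$, their noncollapsed limits, and the boundaries of convex bodies. Singular points may be dense in $X$. The equation is
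\begin{equation}\label{eq-main}
F(\D u,D^2u)-\p_tu=f\quad\text{in an open subset of }X\times\R .
\end{equation}

For elliptic equations on manifolds, the Krylov--Safonov theory \cite{KS} begins with Cabr\'e \cite{Ca}, who treated nonnegative sectional curvature. His hypothesis was weakened by Kim \cite{K}, and Wang and Zhang \cite{WZ} allowed a negative lower bound. Viscosity solutions on manifolds, and comparison principles for them, were developed in \cite{AFS}.

For parabolic equations, the Harnack inequality for classical solutions is due to Kim, Kim and Lee \cite{KKL}. Kim and Lee \cite{KL} proved it for viscosity solutions when $\Sec\ge-\kappa$, by showing that sup and inf-convolutions preserve the equation up to a curvature error. Li--Yau estimates for fully nonlinear equations were recently obtained in \cite{JL}.

The estimates of \cite{KL} depend on the metric only through $n$ and $\kappa$. They therefore give subsequential limits of solutions along a Gromov--Hausdorff convergent sequence of manifolds. Does such a limit solve an equation on the limit space, and is it independent of the sequence? For the Laplacian the answer is positive in the noncollapsed case \cite{CC,KMS,Sh}, but the proofs use its variational structure. Equation \eqref{eq-main} has no such structure. It involves the Christoffel symbols nonlinearly, and the limit space has no smooth test functions. Viscosity theories on metric spaces exist for first order equations \cite{AF,GS}, and viscosity methods have been applied to the Laplacian and to harmonic maps on singular spaces \cite{ZZ,MS,ZZ2}. We know of no earlier theory for general second order equations.

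We give such a theory here, and answer both questions affirmatively in the noncollapsed case. The operator $F:\R^n\times\Sym(n)\to\R$ is continuous and satisfies, for some $0\le\lambda\le\Lambda$,
\begin{gather}
\lambda\tr P\le F(\xi,M+P)-F(\xi,M)\le\Lambda\tr P\quad\text{for }P\ge0,\label{H1}\tag{H1}\\
F(O\xi,OMO^T)=F(\xi,M)\quad\text{for }O\in O(n).\label{H2}\tag{H2}
\end{gather}
The degenerate case $\lambda=0$ is allowed. By \eqref{H2}, $F$ is defined on every Euclidean tangent space. Examples are the $k$-th eigenvalue of $M$, the operator $\tr M-\langle M\xi,\xi\rangle/(1+|\xi|^2)$ of mean curvature flow for graphs, and Pucci's operators
\[
\cM^+(M)=\Lambda\tr M^+-\lambda\tr M^-,\qquad \cM^-(M)=\lambda\tr M^+-\Lambda\tr M^- .
\]

By a theorem of Perelman, a semiconcave or semiconvex function $\vp$ on $X\times\R$ is twice differentiable almost everywhere. Thus
\[
\cF[\vp]:=F(\D\vp,D^2\vp)-\p_t\vp
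\]
is defined almost everywhere; here $\D$ and $D^2$ act in the space variable.

\begin{definition}\label{def-visc}
Let $Q\subset X\times\R$ be open and $f\in C(Q)$. An upper semicontinuous $u:Q\to\R$ is a \emph{viscosity subsolution} of \eqref{eq-main} if
\[
\els_{z\to z_0}\cF[\vp](z)\ge f(z_0)
\]
whenever $\vp$ is semiconcave near $z_0\in Q$ and $u-\vp$ has a strict local maximum at $z_0$. A lower semicontinuous $v$ is a \emph{viscosity supersolution} if $\eli_{z\to z_0}\cF[\psi](z)\le f(z_0)$ whenever $\psi$ is semiconvex near $z_0$ and $v-\psi$ has a strict local minimum at $z_0$. A \emph{viscosity solution} is both.

For $\lambda>0$, the class $\cS_P^*(\lambda,\Lambda,f)$ consists of the continuous functions which are supersolutions of $\cM^-(D^2u)-\p_tu=|f|$ and subsolutions of $\cM^+(D^2u)-\p_tu=-|f|$.
\end{definition}

On a manifold this is the usual notion, and for $F=\tr$ it gives the heat flow; see Remarks \ref{rmk-smooth} and \ref{rmk-heat}. If $\lambda>0$ and $F(\cdot,0)=0$, solutions of \eqref{eq-main} belong to $\cS_P^*(\lambda,\Lambda,f)$.

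The main difficulty is to find enough test functions. The Hessian of a semiconcave function at one point gives no useful bound for its Hessian at nearby points, or on nearby spaces. The only bound that survives is the comparison inequality for squared distance functions. We show that at almost every point, and near every direction, some squared distance function attains equality in this inequality up to an error which is small compared with its gradient. This follows from the vanishing of the metric measure boundary, conjectured in \cite{KLP} and proved by Bru\`e, Mondino and Semola \cite{BMS}. At such a point, every second order jet is realized by a quadratic polynomial in squared distance functions whose Hessian is almost maximal at that point. These test functions can be lifted to nearby spaces.

Our results are as follows.

\begin{thm}[Well-posedness]\label{thm-wp}
Let $X$ be compact and let $F$ satisfy \eqref{H1} and \eqref{H2}. For $u_0\in C(X)$ and $f\in C(X\times[0,\infty))$ there is a unique $u\in C(X\times[0,\infty))$ which is a viscosity solution of \eqref{eq-main} in $X\times(0,\infty)$ and satisfies $u(\cdot,0)=u_0$.
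\end{thm}

When $X_i\to X$ in the Gromov--Hausdorff sense, we realize the convergence as Hausdorff convergence in a common metric space. For functions we write $g_i\to g$ if $g_i(z_i)\to g(z)$ whenever $z_i\to z$.

\begin{thm}[Gromov--Hausdorff stability]\label{thm-GH}
Let $X_i\to X$, where all the spaces are compact, $n$-dimensional, without boundary, and of curvature $\ge-\kappa$. Let $F$ satisfy \eqref{H1} and \eqref{H2}. Let $u_i$ and $u$ be the solutions on $X_i$ and $X$ with data $(u_{0,i},f_i)$ and $(u_0,f)$. If $u_{0,i}\to u_0$ and $f_i\to f$, then $u_i\to u$.
\end{thm}

The following consequence concerns smooth manifolds only.

\begin{cor}\label{cor-smooth}
Given $n,\kappa,F$ as above and $D,v,T,\eta>0$, there is $\delta>0$ with the following property. Let $M_1,M_2$ be closed $n$-manifolds with $\Sec\ge-\kappa$, diameter $\le D$ and volume $\ge v$, and let $\Phi:M_1\to M_2$ be a $\delta$-Gromov--Hausdorff approximation. Let $u_1,u_2$ solve \eqref{eq-main} on $M_1,M_2$ with $f=0$ and with $1$-Lipschitz initial data bounded by $1$. If $|u_1(x,0)-u_2(\Phi(x),0)|\le\delta$ on $M_1$, then $|u_1(x,t)-u_2(\Phi(x),t)|\le\eta$ on $M_1\times[0,T]$.
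\end{cor}

Neither the curvature bound nor noncollapsing can be dropped; see Remark \ref{rmk-sharp}. In the next statement, $K_r(x,t):=B_r(x)\times(t-r^2,t]$, and $X$ need not be compact.

\begin{thm}[Parabolic Harnack inequality]\label{thm-PHI}
Let $0<\lambda\le\Lambda$. If $u\in C(K_{2R}(x_0,4R^2))$ is nonnegative and belongs to $\cS^*_P(\lambda,\Lambda,f)$ in $B_{2R}(x_0)\times(0,4R^2)$, then
\[
\sup_{K_R(x_0,2R^2)}u\le C_H\Big\{\inf_{K_R(x_0,4R^2)}u+R^2\sup|f|\Big\},
\]
where $C_H$ depends only on $n,\lambda,\Lambda$ and an upper bound for $\sqrt\kappa R$.
\end{thm}

Time-independent solutions therefore satisfy the elliptic Harnack inequality. When $\kappa=0$ and $f=0$, nonnegative entire ones are constant. The right-hand side is measured here in the sup norm, whereas \cite{KL} uses an integral norm. We do not treat spaces with boundary, or operators which are discontinuous at $\D u=0$.

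Several tools are adapted from earlier work. Convolutions and perturbation to a generic point are due to Jensen \cite{J}. On Alexandrov spaces they were used for the Laplacian by Zhang and Zhu \cite{ZZ}, following Petrunin. Lemma \ref{lem-contact} is a parabolic relative of the contact estimates in \cite{Ca,KKL,MS}; parabolic estimates of this kind on singular spaces are asked for in \cite{ZZ2}. Lemma \ref{lem-second} is an almost everywhere substitute for Petrunin's second variation formula \cite{Pe1}. Lifting functions of distance functions to nearby spaces is an idea of Perelman; see \cite{Ka,LP}.

Section \ref{sec-pre} collects the facts we use from Alexandrov geometry. Section \ref{sec-test} treats contact sets and constructs the test functions. Section \ref{sec-conv} characterizes viscosity solutions through their convolutions. Theorems \ref{thm-wp} and \ref{thm-GH} are proved in Section \ref{sec-wp}, and Theorem \ref{thm-PHI} in Section \ref{sec-PHI}.

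\section{Preliminaries}\label{sec-pre}

\subsection{Alexandrov geometry}
Let $Y$ be a complete $N$-dimensional Alexandrov space of curvature $\ge-\kappa$ without boundary. We will take for $Y$ the space $X$ and finite products of copies of $X$ and $\R$. Let $\fm$ be the $N$-dimensional Hausdorff measure. A product has the same null sets for its Hausdorff measure as for the product measure.

We write $T_y$ for the tangent cone at $y$, and $\langle\cdot,\cdot\rangle$ for its scalar product. The distance in $T_y$ is written $|\xi-\xi'|$. The symbol $\log_yp$ denotes the initial velocity of any shortest path from $y$ to $p$ parametrized by $[0,1]$; it determines $p$. A point is \emph{regular} if $T_y=\R^N$. We put
\[
q_p:=\tfrac12d^2(p,\cdot),\qquad \sH_r:=\sqrt\kappa r\coth(\sqrt\kappa r),\qquad \sS_r:=\frac{\sinh(\sqrt\kappa r)}{\sqrt\kappa r},
\]
with $\sH_r=\sS_r=1$ if $\kappa r=0$. A function is \emph{semiconcave} if it is locally Lipschitz and, locally, its second derivative along unit speed shortest paths is bounded above. It is \emph{semiconvex} if its negative is semiconcave.

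\smallskip
\noindent(A1) \emph{Comparison} \cite{BGP}. For all choices of the logarithms,
\begin{gather}
q_p(y')\le q_p(y)-\langle\log_yp,\log_yy'\rangle+\tfrac12\sH_r\,d^2(y,y'),\quad r=d(y,p)+d(y,y'),\label{hinge1}\\
d(p,p')\le\sS_r\,|\log_yp-\log_yp'|\quad\text{for }p,p'\in\overline B_r(y).\label{hinge2}
\end{gather}
The three angles formed by three shortest paths issuing from a point have sum at most $2\pi$. Angles are lower semicontinuous under convergence of shortest paths, also when the spaces converge. A tangent cone containing two opposite nonzero vectors splits off the corresponding line. For fixed $y$ and $\delta>0$, the directions of the shortest paths of length $\rho$ from $y$ are $\delta$-dense when $\rho$ is small. The map $\log_y$ distorts distances in $B_\rho(y)$ by $o(\rho)$.

\smallskip
\noindent(A2) \emph{Measure} \cite{BGP,OS}. The Bishop and Bishop--Gromov inequalities hold. In particular $r\mapsto\fm(B_r(y))$ is continuous, and $\fm(B_r(y))/r^N$ has a positive limit as $r\to0$. At regular points this limit is the volume $\omega_N$ of the Euclidean unit ball. Almost every point is regular.

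\smallskip
\noindent(A3) \emph{Semiconcave functions} \cite[Section 1]{Pe2}. The functions $q_p$ on $Y$ and $d^2$ on $Y\times Y$ are semiconcave. So is a smooth function of finitely many semiconcave functions which is nondecreasing in each of them. A semiconcave function $\vp$ has a directional differential $d_y\vp:T_y\to\R$, and
\[
\vp(y')\le\vp(y)+d_y\vp(\log_yy')+Cd^2(y,y')
\]
near $y$. Since $Y$ has no boundary, there is a \emph{supporting vector}, that is, $\sigma\in T_y$ with $d_y\vp\le-\langle\sigma,\cdot\rangle$.

\smallskip
\noindent(A4) \emph{Second order differentiability} \cite{P,AB}. A semiconcave function $\vp$ is \emph{twice differentiable} at almost every $y$. This means that $y$ is regular and that, for all choices of $v=\log_yy'$,
\[
\vp(y')=\vp(y)+\langle\D\vp(y),v\rangle+\tfrac12\langle D^2\vp(y)v,v\rangle+o(|v|^2).
\]
Where $q_p$ is twice differentiable, \eqref{hinge1} gives $\D q_p(y)=-\log_yp$, so that the shortest path is unique, and $D^2q_p(y)\le\sH_{d(y,p)}I$.

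\smallskip
\noindent(A5) \emph{Laplacian} \cite{P,AB,ZZ}. The distributional Laplacian of a semiconcave function $\vp$ is a measure with density $\tr D^2\vp$ and nonpositive singular part. Thus $-\int\langle\D\chi,\D\vp\rangle\,d\fm\le\int\chi\tr D^2\vp\,d\fm$ for compactly supported Lipschitz $\chi\ge0$.

\smallskip
\noindent(A6) \emph{The metric measure boundary vanishes} \cite{BMS}. For $\zeta\in C_c(Y)$,
\[
\int\zeta(p)\Big(1-\frac{\fm(B_r(p))}{\omega_Nr^N}\Big)\,d\fm(p)=o(r)\quad\text{as }r\to0 .
\]

\subsection{Viscosity solutions}
We write $Z=X\times\R$, with points $z=(x,t)$, and
\[
c(z,z'):=\tfrac12d^2(x,x')+\tfrac12|t-t'|^2 .
\]
For $E\subset Y\times\R$, $|E|$ is the outer measure of $E$ with respect to $\fm\times dt$.

Being a subsolution is a local property. It is immediate from Definition \ref{def-visc} that the maximum of two subsolutions is a subsolution. The operator $-F(-\xi,-M)$ satisfies \eqref{H1} and \eqref{H2} whenever $F$ does. Hence every statement about subsolutions or semiconcave test functions has a counterpart for supersolutions or semiconvex test functions. We use these counterparts freely.

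\section{Contact sets and test functions}\label{sec-test}

\subsection{Contact sets}
Let $\Omega\subset Y$ be open, let $J$ be an open interval, and let $\phi$ be semiconcave on $\Omega\times J$. Fix $R>0$. We call $(y,t)\in\Omega\times J$ a \emph{contact point} with \emph{vertex} $(p,h)\in Y\times\R$ if $d(y,p)\le R$ and
\[
\phi(y',t')+q_p(y')\ge h\quad\text{for all }y'\in\Omega,\ t'\in J,\ t'\le t,
\]
with equality at $(y,t)$.

At a contact point put $\xi=\log_yp$, and let $\sigma$ be a supporting vector of $\phi(\cdot,t)$ at $y$. By \eqref{hinge1},
\[
\langle\xi,\cdot\rangle\le d_y\phi(\cdot,t)\le-\langle\sigma,\cdot\rangle .
\]
Evaluating at $\xi$ and at $\sigma$ shows that $\sigma$ and $\xi$ have the same length and are opposite. So either $\xi=0$, or $T_y$ splits off the line through $\xi$. This has two consequences.

First, for every $\xi'\in T_y$ there is $\zeta\in T_y$ with
\begin{equation}\label{eq-diff}
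|\zeta|=|\xi'-\xi|,\qquad\langle\zeta,\cdot\rangle=\langle\xi',\cdot\rangle-\langle\xi,\cdot\rangle .
\end{equation}
Second, $d_y\phi(\cdot,t)=\langle\xi,\cdot\rangle$. In particular the vertex is determined by $(y,t)$, and for some $K\ge1$,
\begin{equation}\label{eq-upper}
\phi(y',t')\le\phi(y,t)+\langle\xi,\log_yy'\rangle+K\big(d^2(y,y')+t-t'\big)
\end{equation}
for all $(y',t')$ near $(y,t)$ with $t'\le t$.

\begin{lemma}\label{lem-contact}
Let $A$ be a set of contact points, and let $V(A)$ be the set of their vertices.
\begin{enumerate}[(a)]
\item If $|A|=0$, then $|V(A)|=0$.
\item If, at every $(y,t)\in A$, $y$ is regular and \eqref{eq-upper} holds with the same $K$, then $|V(A)|\le C|A|$, where $C$ depends only on $N$, $K$ and an upper bound for $\sqrt\kappa R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $K\ge1$, $\theta>0$ and an integer $k\ge1/R$, let $A'=A(K,\theta,k)$ be the set of $(y,t)\in A$ with the following properties for all $\rho\le1/k$:
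\begin{enumerate}[(i)]
\item $\overline B_\rho(y)\times[t-\rho^2,t]$ lies in $\Omega\times J$, and \eqref{eq-upper} holds there;
\item the directions of the shortest paths of length $\rho$ from $y$ are $\pi/3$-dense;
\item $\fm(B_\rho(y))\ge\theta\rho^N$.
\end{enumerate}
In case (a), $A$ is a countable union of such sets. In case (b), it is the increasing union of the sets $A(K,\omega_N/2,k)$. So it suffices to prove $|V(A')|\le C\theta^{-1}|A'|$, with $C$ as in (b).

Take $(y,t),(y',t')\in A'$, with vertices $(p,h),(p',h')$, such that $d(y,y')\le\rho$ and $0\le t-t'\le\rho^2$, where $2\rho\le1/k$. By \eqref{hinge1} and \eqref{eq-upper},
\begin{align*}
0\le\phi+q_p-h\le C\rho^2&\quad\text{on }\overline B_\rho(y)\times[t',t],\\
0\le\phi+q_{p'}-h'\le C\rho^2&\quad\text{on }\overline B_{2\rho}(y')\times\{t'\}.
\end{align*}
Subtracting at time $t'$ gives
\begin{equation}\label{eq-osc}
|q_{p'}-q_p-(h'-h)|\le C\rho^2\quad\text{on }\overline B_\rho(y).
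\end{equation}
Let $\xi=\log_yp$ and $\xi'=\log_yp'$, and take $\zeta$ from \eqref{eq-diff}. By (ii), there is $w$ with $d(y,w)=\rho$ and $\langle\zeta,\log_yw\rangle\ge|\zeta|\rho/2$. The contact property and \eqref{eq-upper} give
\[
q_p(w)\ge h-\phi(w,t)\ge q_p(y)-\langle\xi,\log_yw\rangle-K\rho^2 .
\]
Combining this with \eqref{hinge1} for $p'$ and with \eqref{eq-osc}, we get
\[
-C\rho^2\le(q_{p'}-q_p)(w)-(q_{p'}-q_p)(y)\le-\tfrac12|\zeta|\rho+C\rho^2 .
\]
Hence $|\zeta|\le C\rho$, and \eqref{hinge2} yields $d(p,p')\le C\rho$.

Let $C_\rho(y,t):=B_\rho(y)\times(t-\rho^2,t+\rho^2)$. These cylinders are the balls of the metric $\max(d,|t-t'|^{1/2})$. If $(y,t)\in A'$ has vertex $(p,h)$ and $\rho$ is small, the estimates above show that $V(A'\cap C_{5\rho}(y,t))$ is contained in
\[
\{(p',h'):\ d(p,p')\le C\rho,\ |h'-h-q_{p'}(y)+q_p(y)|\le C\rho^2\}.
\]
By Bishop's inequality and (iii), this set has measure at most $C\rho^{N+2}\le C\theta^{-1}|C_\rho(y,t)|$. Let $G\supset A'$ be open. Vitali's lemma gives small disjoint cylinders in $G$, centered in $A'$, whose fivefold enlargements cover $A'$. Therefore $|V(A')|\le C\theta^{-1}|G|$, and we take the infimum over $G$.
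\end{proof}

\begin{lemma}\label{lem-jensen}
\begin{enumerate}[(a)]
\item Let $w$ be semiconcave near $\bar y\in Y$, with a local minimum at $\bar y$. Outside any given null set there are points $y_j\to\bar y$ at which $w$ is twice differentiable, $|\D w(y_j)|\to0$ and $D^2w(y_j)\ge-o(1)I$.
\item Let $\vp$ be semiconcave and $\psi$ semiconvex near $\bar z\in Z$, and let $\vp-\psi$ have a local minimum at $\bar z$. Outside any given null set there are points $z_j\to\bar z$ with $|\D\vp-\D\psi|(z_j)\to0$ and $\cF[\psi](z_j)\le\cF[\vp](z_j)+o(1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $r>0$ be small and $p\in B_{r/4}(\bar y)$. Comparing values at $\bar y$ and on $\p B_r(\bar y)$, we see that the minimum $m(p)$ of $w/r+q_p$ over $\overline B_r(\bar y)$ is attained in $B_r(\bar y)$. Let $A_0$ be the set of all these minimum points. Put $\phi(y,t)=w(y)/r-t$ on $B_r(\bar y)\times(0,1)$. Then $A_0\times(0,1)$ consists of contact points, and its vertices include all $(p,h)$ with $p\in B_{r/4}(\bar y)$ and $m(p)-1<h<m(p)$. By Lemma \ref{lem-contact}(a), $A_0$ is not null.

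At a point of $A_0$ where $w$ is twice differentiable, \eqref{hinge1} gives $|\D w|\le2r^2$ and $D^2w\ge-r\sH_{2r}I$. Let $r\to0$.

(b) Apply (a) to $\vp-\psi$, at points where both functions are twice differentiable. There $-CI\le D^2\psi\le D^2\vp+o(1)I\le CI$. All the jets are thus bounded, and the claim follows from the continuity and monotonicity of $F$.
\end{proof}

By part (b), a semiconvex function with $\cF[\psi]\ge f$ almost everywhere is a viscosity subsolution. Likewise, a semiconcave function with $\cF[\vp]\le f$ almost everywhere is a viscosity supersolution.

\subsection{Doubling of variables}
The next lemma produces the isometry which plays the role of parallel transport.

\begin{lemma}\label{lem-second}
Let $g=\frac12d^2$ be twice differentiable at $(x,x')\in X\times X$, and let $r=d(x,x')>0$. There is a linear isometry $O:T_x\to T_{x'}$ such that $O\log_xx'=-\log_{x'}x$ and
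\[
\big\langle D^2g(x,x')(v,Ov),(v,Ov)\big\rangle\le\kappa r^2|v|^2\quad\text{for all }v\in T_x .
\]
\end{lemma}

\begin{proof}
Put $\xi=\log_xx'$ and $\xi'=\log_{x'}x$. For $v=\log_xy$ and $w=\log_{x'}y'$, write
\begin{align*}
g(y,y')={}&g(x,x')-\langle\xi,v\rangle-\langle\xi',w\rangle\\
&+\tfrac12\langle Av,v\rangle+\tfrac12\langle A'w,w\rangle-\langle Bv,w\rangle+o(|v|^2+|w|^2).
\end{align*}
By (A4), $A,A'\le\sH_rI$. By \eqref{hinge1}, $g(y,y')-g(x,y')\le-\langle\log_xy',v\rangle+C|v|^2$. Comparing this with the expansion gives
\[
\langle\log_xy'-\xi-B^Tw,\,v\rangle\le C|v|^2+o(|w|^2).
\]
Choose $|v|=\delta|w|$, with $v$ within angle $\pi/3$ of the first vector. Letting $w\to0$ and then $\delta\to0$, we obtain
\[
\log_xy'=\xi+B^Tw+o(|w|).
\]
Now \eqref{hinge2} gives $|w|=d(x',y')\le\sS_r|B^Tw|+o(|w|)$. So all singular values of $B$ are at least $1/\sS_r$.

Taking $y'$ on the shortest path from $x'$ to $x$ gives $B^T\xi'=-\xi$. By symmetry, $B\xi=-\xi'$. Let $B=O|B|$ be the polar decomposition. Then $|B|\xi=\xi$, so $O\xi=-\xi'$. On $(v,Ov)$ the Hessian is at most $2(\sH_r-1/\sS_r)|v|^2$. Finally, $\tau\coth\tau-\tau/\sinh\tau=\tau\tanh(\tau/2)\le\tau^2/2$.
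\end{proof}

\begin{lemma}\label{lem-double}
Let $\vp$ be semiconcave near $\bar z$ and $\psi$ semiconvex near $\bar z'$. If $\vp(z)-\psi(z')+c(z,z')/\ve$ has a local minimum at $(\bar z,\bar z')$, then
\[
\eli_{z'\to\bar z'}\cF[\psi](z')\le\els_{z\to\bar z}\cF[\vp](z)+\frac{n\Lambda\kappa}{\ve}\,d^2(\bar x,\bar x').
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem-jensen}(a) on $Z\times Z$. We may choose the points $(z_j,z'_j)$ outside any null set. In particular we may assume that $x_j\ne x_j'$ and that $\vp$, $\psi$ and $d^2$ are twice differentiable at the corresponding points. Let $O_j$ be given by Lemma \ref{lem-second} at $(x_j,x'_j)$. The first order conditions give
\[
\D\psi(z_j')=O_j\D\vp(z_j)+o(1),\qquad\p_t\psi(z_j')=\p_t\vp(z_j)+o(1).
\]
Testing the Hessian on the spatial vectors $(v,O_jv)$ gives
\[
O_j^TD^2\psi(z_j')O_j\le D^2\vp(z_j)+\big(\kappa d^2(\bar x,\bar x')/\ve+o(1)\big)I .
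\]
As before, both Hessians are bounded. The claim follows from \eqref{H1} and \eqref{H2}.
\end{proof}

\subsection{Test functions}

\begin{definition}
A regular point $x\in X$ is \emph{flat} if, for every unit vector $e\in T_x$ and every $\delta>0$, there is $p\neq x$ such that $q_p$ is twice differentiable at $x$ and, with $r=d(x,p)$,
\[
|r^{-1}\D q_p(x)-e|<\delta,\qquad \sH_rI-D^2q_p(x)\le\delta r\,I .
\]
\end{definition}

The factor $r$ in the last inequality is essential, because $q_p$ must be divided by $r$ to produce a gradient of unit size.

\begin{lemma}\label{lem-flat}
Almost every point of $X$ is flat.
\end{lemma}

\begin{proof}
The deficit $E(x,p):=n\sH_{d(x,p)}-\tr D^2q_p(x)$ is defined for almost every $(x,p)$. It is the trace of a nonnegative matrix. Fix $p$, let $L\le1$, and put $v_p(r)=\fm(B_r(p))$. Apply (A5) with $\chi=(L^2/2-q_p)^+$. This gives
\[
\int\chi\tr D^2q_p\,d\fm\ge\int_{B_L(p)}d^2(p,\cdot)\,d\fm .
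\]
Since $\sH_r\le1+\kappa r^2$, it follows that
\begin{align*}
\int\chi\,E(\cdot,p)\,d\fm&\le\int_0^L\Big(\frac n2L^2-\frac{n+2}2r^2\Big)dv_p(r)+CL^{n+4}\\
&=(n+2)\int_0^Lr\,v_p(r)\,dr-L^2v_p(L)+CL^{n+4}.
\end{align*}
The first two terms cancel when $v_p(r)=\omega_nr^n$. Integrate against $0\le\zeta\in C_c(X)$ in $p$. By (A6), the result is $o(L^{n+3})$. Since $\chi\ge3L^2/8$ on $B_{L/2}(p)$, Fubini's theorem shows that
\[
x\longmapsto L^{-n-1}\int_{B_L(x)}E(x,p)\,d\fm(p)
\]
tends to zero in $L^1_{\rm loc}(X)$ as $L\to0$. Along some sequence $L_k\to0$, it tends to zero at almost every $x$.

Let such an $x$ be regular, and fix $e$ and $\delta$. For large $k$, the set of $p\in B_{L_k}(x)\setminus B_{L_k/2}(x)$ with $|\log_xp/d(x,p)+e|<\delta$ contains a ball of radius $c(\delta)L_k$, by (A1). So its measure is at least $c(\delta,x)L_k^n$. It therefore contains a point $p$ with $E(x,p)=o(L_k)$, and this $p$ has the required properties.
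\end{proof}

\begin{prop}\label{prop-test}
Let $x_0$ be flat, let $w$ be twice differentiable at $z_0=(x_0,t_0)$, and let $\eta>0$. There are points $p_1,\dots,p_{2n}$ and a quadratic polynomial $\Psi$ such that $\vp=\Psi(q_{p_1},\dots,q_{p_{2n}},t)$ has the following properties.
\begin{enumerate}[(a)]
\item $w-\vp$ vanishes at $z_0$ and has a strict local maximum there.
\item Near $z_0$, $\vp$ is semiconcave and $\cF[\vp]\le\cF[w](z_0)+\eta$ almost everywhere.
\item Let $X_i\to X$ be as in Theorem \ref{thm-GH}, and let $p_{j,i}\to p_j$ and $z_{0,i}\to z_0$. There is $r>0$ such that, for all large $i$, the function $\vp_i=\Psi(q_{p_{1,i}},\dots,q_{p_{2n,i}},t)$ is semiconcave in $B_r(z_{0,i})$ and satisfies $\cF[\vp_i]\le\cF[w](z_0)+\eta$ almost everywhere there.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\xi=\D w(z_0)$ and $M=D^2w(z_0)$, and let $\delta>0$ be small. Apply the definition of flatness to the vectors of an orthonormal basis and to their negatives. We obtain points $p_j$ at distances $r_j$, and vectors $v_j=\D q_{p_j}(x_0)$. The unit vectors $v_j/r_j$ are $\delta$-close to the basis vectors and their negatives. Hence
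\[
\xi=\sum_j a_jv_j\quad\text{with}\quad 0<a_jr_j\le C_n(1+|\xi|).
\]
By flatness,
\begin{equation}\label{eq-deficit}
\sum_ja_j\big(\sH_{r_j}I-D^2q_{p_j}(x_0)\big)\le C\delta I,
\end{equation}
where $C$ depends only on $n$ and $|\xi|$.

Let $s_j=q_{p_j}-q_{p_j}(x_0)$, and set
\[
\vp=w(z_0)+\sum_ja_js_j+\p_tw(z_0)(t-t_0)+\mathcal Q(s_1,\dots,s_{2n},t-t_0),
\]
where $\mathcal Q$ is a quadratic form. The vectors $v_j$ span $T_{x_0}$. So we can choose $\mathcal Q$ such that the space-time Hessian of $\vp$ at $z_0$ is that of $w$ plus $\delta I$. This gives (a). Since $a_j>0$, $\Psi$ is increasing in each $q_{p_j}$ near the relevant values. Thus $\vp$ and $\vp_i$ are semiconcave in fixed neighborhoods.

We prove the inequality in (c). The same argument with $X_i=X$ proves (b). Let $z_i=(x_i,t_i)\to z_0$, where all $q_{p_{j,i}}$ are twice differentiable at $x_i$. It suffices to show that
\begin{equation}\label{eq-limsup}
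\limsup_{i\to\infty}\cF[\vp_i](z_i)\le\cF[w](z_0)+C\delta .
\end{equation}

We claim that the angles $\angle p_{j,i}x_ip_{k,i}$ converge to $\alpha:=\angle p_jx_0p_k$. The shortest paths from $x_0$ to $p_j$ and $p_k$ are unique, so the lower limit is at least $\alpha$. For the upper limit, let $\sigma>0$. Since $x_0$ is regular, there is a point $o$, joined to $x_0$ by a unique shortest path, with
\[
\angle p_jx_0o>\pi-\sigma,\qquad\angle p_kx_0o>\pi-\alpha-\sigma .
\]
Take $o_i\to o$. For large $i$ the same inequalities hold at $x_i$. The three angles at $x_i$ have sum at most $2\pi$, so $\angle p_{j,i}x_ip_{k,i}\le\alpha+2\sigma$. This proves the claim.

Hence the Gram matrix of the vectors $v_{j,i}=\D q_{p_{j,i}}(x_i)$ converges to that of the $v_j$. Both tangent spaces have dimension $n$, so we can identify them isometrically in such a way that $v_{j,i}\to v_j$. Then $\D\vp_i(z_i)\to\xi$ and $\p_t\vp_i(z_i)\to\p_tw(z_0)$. By the chain rule and the comparison inequality on $X_i$,
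\begin{align*}
D^2\vp_i(z_i)&\le\sum_ja_j\sH_{r_j}I+\sum_{j,k}\Psi_{jk}\,v_j\otimes v_k+o(1)I\\
&=D^2\vp(z_0)+\sum_ja_j\big(\sH_{r_j}I-D^2q_{p_j}(x_0)\big)+o(1)I .
\end{align*}
By \eqref{eq-deficit}, this is at most $M+(C\delta+o(1))I$. Now \eqref{H1} and \eqref{H2} give \eqref{eq-limsup}.
\end{proof}

\section{Sup and inf-convolutions}\label{sec-conv}

Let $K\subset Z$ be compact, and let $u$ be bounded and upper semicontinuous on $K$. For $\ve>0$ define
\[
u^\ve(z):=\max_{z'\in K}\{u(z')-c(z,z')/\ve\},\qquad z\in Z.
\]
For bounded lower semicontinuous $v$, the inf-convolution is $v_\ve:=-(-v)^\ve$.

The function $u^\ve$ is semiconvex, and it decreases to $u$ on $K$ as $\ve\to0$. If $u^\ve$ is twice differentiable at $z$ and $z'$ is a maximizer, then \eqref{hinge1} shows that the space-time gradient of $u^\ve$ at $z$ is $\ve^{-1}\log_zz'$. So the maximizer is unique. We denote it by $z^\ve=(x^\ve,t^\ve)$, and note that $d(x,x^\ve)=\ve|\D u^\ve(z)|$.

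The direct implication below is the counterpart of \cite[Proposition 3.3]{KL}.

\begin{prop}\label{prop-conv}
Let $Q\subset K$ be open in $Z$, and let $f\in C(Q)$. Then $u$ is a viscosity subsolution of \eqref{eq-main} in $Q$ if and only if, for every $\ve>0$,
\begin{equation}\label{eq-conv}
\cF[u^\ve](z)\ge f(z^\ve)-\frac{n\Lambda\kappa}\ve\,d^2(x,x^\ve)\quad\text{for almost every $z$ with $z^\ve\in Q$.}
\end{equation}
\end{prop}

\begin{proof}
Let $u$ be a subsolution. Let $u^\ve$ be twice differentiable at $z_0$, with $x_0$ flat and $z_0^\ve\in Q$. By Lemma \ref{lem-flat}, it suffices to treat such points. Given $\eta>0$, take $\vp$ from Proposition \ref{prop-test} with $w=u^\ve$. Choose a closed ball $B$ centered at $z_0$, so small that $\vp>u^\ve$ on $B\setminus\{z_0\}$ and that part (b) of the proposition holds near $B$. The function
\[
\tilde\vp(z'):=\min_{z\in B}\{\vp(z)+c(z,z')/\ve\}
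\]
is semiconcave. For $z\in B$ and $z'\in K$ we have
\[
\vp(z)+c(z,z')/\ve\ge u^\ve(z)+c(z,z')/\ve\ge u(z'),
\]
with equality throughout exactly when $(z,z')=(z_0,z_0^\ve)$. Hence $u-\tilde\vp$ has a strict maximum at $z_0^\ve$. Moreover, the minimizers in the definition of $\tilde\vp(z')$ tend to $z_0$ as $z'\to z_0^\ve$.

Let $z'$ be close to $z_0^\ve$, with $x'$ flat and $\tilde\vp$ twice differentiable at $z'$. Let $z$ be a minimizer; it lies in the interior of $B$. By the counterpart of Proposition \ref{prop-test}, there is a semiconvex $\psi$ which touches $\tilde\vp$ from below at $z'$ and satisfies $\cF[\psi]\ge\cF[\tilde\vp](z')-\eta$ almost everywhere near $z'$. Then $\vp$ and $\psi$ satisfy the hypothesis of Lemma \ref{lem-double} at $(z,z')$. Therefore
\[
\cF[\tilde\vp](z')-\eta\le\cF[u^\ve](z_0)+\eta+n\Lambda\kappa\,d^2(x,x')/\ve .
\]
This holds for almost every $z'$ near $z_0^\ve$. Definition \ref{def-visc}, applied to $\tilde\vp$, now gives
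\[
f(z_0^\ve)\le\cF[u^\ve](z_0)+2\eta+n\Lambda\kappa\,d^2(x_0,x_0^\ve)/\ve .
\]
Let $\eta\to0$ to obtain \eqref{eq-conv}.

Conversely, assume \eqref{eq-conv}. Let $\vp$ be semiconcave, and let $u-\vp$ have a strict local maximum at $z_0\in Q$. Then $u^\ve-\vp$ has local maxima which tend to $z_0$. By Lemma \ref{lem-jensen}(b), arbitrarily close to such a maximum and outside any null set, there is $z$ with $|\D u^\ve(z)|\le C$ and $\cF[\vp](z)\ge\cF[u^\ve](z)-\ve$. Here $C$ is independent of $\ve$. Since $u$ is bounded, $c(z,z^\ve)\le C\ve$, so $z^\ve\to z_0$. Also $d(x,x^\ve)\le C\ve$. Thus $\cF[\vp](z)\ge f(z^\ve)-C\ve$, and we let $\ve\to0$.
\end{proof}

\begin{remark}\label{rmk-smooth}
Let $X$ be a smooth manifold. Smooth test functions are admissible in Definition \ref{def-visc}, so our subsolutions are subsolutions in the usual sense. A usual subsolution satisfies \eqref{eq-conv}, by parallel transport of jets as in the proof of \cite[Proposition 3.3]{KL}. By Proposition \ref{prop-conv}, the two notions agree.
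\end{remark}

\section{Well-posedness and stability}\label{sec-wp}

Given Proposition \ref{prop-conv}, we can follow the classical scheme of comparison, half-relaxed limits and Perron's method \cite{CIL}.

\begin{prop}[Comparison]\label{prop-comp}
Let $\Omega\subset X$ be bounded and open; $\Omega=X$ is allowed if $X$ is compact. Let $u$ and $-v$ be bounded and upper semicontinuous on $\overline\Omega\times[0,T)$. Suppose that $u$ is a subsolution and $v$ a supersolution of \eqref{eq-main} in $\Omega\times(0,T)$. If $u\le v$ on $\overline\Omega\times\{0\}$ and on $\p\Omega\times[0,T)$, then $u\le v$.
\end{prop}

\begin{proof}
Suppose not. For some $T'<T$ and $\delta>0$, the function $u-v-\delta/(T'-t)$ has a positive maximum over $\overline\Omega\times[0,T')$. All its maximum points lie in $\Omega\times(0,T')$.

Form $u^\ve$ and $v_\ve$ with $K=\overline\Omega\times[0,T']$, and maximize $u^\ve-v_\ve-\delta/(T'-t)$ over $X\times(-\infty,T')$. This amounts to maximizing
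\[
u(z_1)-v(z_2)-\frac{c(z,z_1)+c(z,z_2)}\ve-\frac\delta{T'-t}
\]
over triples $(z,z_1,z_2)$. By the standard penalization lemma \cite[Proposition 3.7]{CIL}, the middle term tends to zero along maximizing triples as $\ve\to0$. Moreover, along a subsequence, $z,z_1,z_2$ tend to a common maximum point of $u-v-\delta/(T'-t)$. So $z_1,z_2\in\Omega\times(0,T')$ for every maximizing triple when $\ve$ is small.

Fix such an $\ve$. Apply Lemma \ref{lem-jensen}(b) at a maximum point $z$, with $\psi=u^\ve$ and $\vp=v_\ve+\delta/(T'-t)$. At the resulting points we may use \eqref{eq-conv} and its counterpart for $v$. Their maximizers and minimizers subconverge to points $z_1,z_2$ which form a maximizing triple with $z$. Hence
\[
\frac\delta{(T'-t)^2}\le f(z_2)-f(z_1)+\frac{n\Lambda\kappa}\ve\big(d^2(x,x_1)+d^2(x,x_2)\big).
\]
As $\ve\to0$ along a subsequence, the right-hand side tends to zero. This is a contradiction.
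\end{proof}

\begin{prop}[Stability of subsolutions]\label{prop-stab}
Let $X_i\to X$ be as in Theorem \ref{thm-GH}, and let $f_i\to f$. Let $u_i$ be uniformly bounded and upper semicontinuous on $X_i\times[0,T]$, and subsolutions in $X_i\times(0,T)$ with right-hand sides $f_i$. Then
\[
\bar u(z):=\sup\Big\{\limsup_{i\to\infty}u_i(z_i):\ z_i\to z\Big\}
\]
is a subsolution in $X\times(0,T)$ with right-hand side $f$.
\end{prop}

\begin{proof}
We verify \eqref{eq-conv} for $\bar u$, with $K=X\times[0,T]$. Fix $\ve$. The functions $u_i^\ve$ are locally Lipschitz, uniformly in $i$, and their upper limit in the above sense is $\bar u^\ve$.

Let $\bar u^\ve$ be twice differentiable at $z_0$, with $x_0$ flat and $z_0^\ve\in X\times(0,T)$. Take $\vp$ and $\vp_i$ from Proposition \ref{prop-test} with $w=\bar u^\ve$. Since $\vp_i\to\vp$ and the maximum of $\bar u^\ve-\vp$ at $z_0$ is strict, along a subsequence $u_i^\ve-\vp_i$ has local maxima converging to $z_0$, at which $u_i^\ve$ converges to $\bar u^\ve(z_0)$.

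Apply Lemma \ref{lem-jensen}(b) on $X_i\times\R$. We obtain $z_i\to z_0$, outside any prescribed null sets, with $u_i^\ve(z_i)\to\bar u^\ve(z_0)$ and
\[
\cF[u_i^\ve](z_i)\le\cF[\vp_i](z_i)+o(1)\le\cF[\bar u^\ve](z_0)+\eta+o(1).
\]
Every limit point of the maximizers $z_i^\ve$ is a maximizer for $\bar u^\ve(z_0)$. Hence $z_i^\ve\to z_0^\ve$. Using \eqref{eq-conv} for $u_i$ at $z_i$, and letting $i\to\infty$ and then $\eta\to0$, we obtain \eqref{eq-conv} for $\bar u$ at $z_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-wp}]
Uniqueness follows from Proposition \ref{prop-comp}. It suffices to prove existence on $X\times[0,T)$.

For $\eta>0$ choose $L$ such that $|u_0(x)-u_0(p)|\le\eta+Lq_p(x)$ for all $x,p$. Let $D$ be the diameter of $X$, and put
\[
L'=\sup_{X\times[0,T]}|f|+\sup_{|\xi|\le LD}|F(\xi,\pm L\sH_DI)|,\qquad b^\pm=u_0(p)\pm(\eta+Lq_p+L't).
\]
Then $\cF[b^+]\le f\le\cF[b^-]$ almost everywhere. So $b^+$ is a supersolution and $b^-$ is a subsolution.

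Let $\mathcal P$ be the family of bounded upper semicontinuous functions on $X\times[0,T)$ which are subsolutions for $t>0$ and are at most $u_0$ at $t=0$. Let $U=\sup\mathcal P$, with upper and lower semicontinuous envelopes $U^*$ and $U_*$. Every $b^-$ belongs to $\mathcal P$, and by comparison $U\le b^+$ for every $b^+$. Hence
\begin{equation}\label{eq-initial}
|U(x,t)-u_0(x)|\le\eta+L't ,
\end{equation}
and $U^*=U_*=u_0$ at $t=0$.

Suppose that $U^*-\vp$ has a strict local maximum at $z_0$, with $t_0>0$. Choose $w_i\in\mathcal P$, all above a fixed $b^-$, whose upper limit $\bar w$ satisfies $\bar w(z_0)=U^*(z_0)$. Since $\bar w\le U^*$, the function $\bar w-\vp$ has a strict local maximum at $z_0$. By Proposition \ref{prop-stab} with $X_i=X$, $\bar w$ is a subsolution. It follows that $U^*$ is a subsolution, so $U^*\in\mathcal P$ and $U=U^*$.

Suppose that $U_*$ is not a supersolution. Then there are $z_0$ and a semiconvex $\psi$ such that $U_*-\psi$ has a strict local minimum, equal to zero, at $z_0$, while $\cF[\psi]\ge f$ almost everywhere near $z_0$. For small $\delta>0$, replace $U$ by $\max(U,\psi+\delta)$ in a small ball about $z_0$. This does not change $U$ near the boundary of the ball. The new function belongs to $\mathcal P$ and exceeds $U$ somewhere, a contradiction.

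Comparison now gives $U^*\le U_*$. So $U$ is a continuous solution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-GH}]
Fix $T$ and $\eta$. The constants $L$ and $L'$ above can be chosen uniformly for all large $i$. By \eqref{eq-initial}, the $u_i$ are uniformly bounded on $X_i\times[0,T]$, and their upper and lower limits $\bar u$ and $\underline u$ equal $u_0$ at $t=0$. By Proposition \ref{prop-stab}, $\bar u$ is a subsolution and $\underline u$ is a supersolution. Proposition \ref{prop-comp} gives $\bar u\le u\le\underline u$ for $t<T$. Hence $u_i\to u$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-smooth}]
Suppose there are counterexamples with $\delta\to0$. By Gromov's compactness theorem, a subsequence of both families of manifolds converges to the same compact space $X$, compatibly with the maps $\Phi$. The volume bound makes $X$ $n$-dimensional. It has no boundary, by Perelman's stability theorem \cite{Ka}. After passing to a further subsequence, both families of initial data converge to the same function on $X$. By Theorem \ref{thm-GH}, both families of solutions converge to the same limit. This is a contradiction.
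\end{proof}

\begin{remark}\label{rmk-heat}
Let $F=\tr$ and $f=0$, and let $u$ be the solution in Theorem \ref{thm-wp}. Since $u$ is continuous, the error in \eqref{eq-conv} tends to zero uniformly on compact time intervals in $(0,\infty)$. By (A5), $u^\ve$ is a weak subsolution of the heat equation up to this error, and $u_\ve$ is a weak supersolution. The weak maximum principle shows that $u$ is the heat flow of \cite{KMS}.
\end{remark}

\begin{remark}\label{rmk-sharp}
Let $0<\lambda<\Lambda$ and $F=\cM^+$. On the three-torus, consider the metrics
\[
dx^2+s^2\big(e^{2h(x)}d\theta_1^2+e^{-2h(x)}d\theta_2^2\big).
\]
The Hessian of a function of $x$ has eigenvalues $u''$, $h'u'$ and $-h'u'$. For such functions, \eqref{eq-main} with $f=0$ becomes
\[
\p_tu=\cM^+(u'')+(\Lambda-\lambda)|h'u'| .
\]
For fixed $h$ and $s\to0$, the curvature stays bounded and the manifolds collapse to the circle with its uniform measure. The limit of the solutions nevertheless depends on $h$.

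Now take $s=1$, and let $h_i\to0$ uniformly, with $|h_i'|\le1$ and $|h_i'|\to1$ almost everywhere. The metrics converge uniformly to the flat one, but the term $(\Lambda-\lambda)|u'|$ survives in the limit equation. So the curvature bound is needed as well.
\end{remark}

\section{Parabolic Harnack inequality}\label{sec-PHI}

We rescale so that $R=1$. In this section $\lambda>0$, and constants are \emph{universal} if they depend only on $n,\lambda,\Lambda$ and an upper bound for $\kappa$. A \emph{supersolution} means a continuous viscosity supersolution of $\cM^-(D^2u)-\p_tu=0$.

\subsection{Two growth lemmas}

\begin{lemma}\label{lem-measure}
There is a universal $\mu>0$ with the following property. Let $r\le1$ and $\ell>0$. Let $u$ be a supersolution near $\overline{K_r(z_0)}$ which is nonnegative on this set. If $u(z_0)\le\ell$, then
\[
|\{u\le5\ell\}\cap K_r(z_0)|\ge\mu|K_r(z_0)| .
\]
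\end{lemma}

\begin{proof}
By scaling we may assume that $r=\ell=1$ and $z_0=(x_0,0)$. Form $u_\ve$ with respect to a compact neighborhood of $\overline{K_1(z_0)}$. Since $u$ is continuous, for small $\ve$ Proposition \ref{prop-conv} gives
\[
u-\tfrac1{100}\le u_\ve\le u,\qquad\cM^-(D^2u_\ve)-\p_tu_\ve\le1\quad\text{a.e. in }K_1(z_0).
\]

Put $\phi=u_\ve/16-t$ and let $p\in B_{1/8}(x_0)$. Then $\phi+q_p<1/8$ at $z_0$, while $\phi+q_p>1/4$ on the bottom and on the lateral boundary of $K_1(z_0)$. Let $h\in(1/8,1/4)$, and consider the first time at which the spatial minimum of $\phi+q_p$ equals $h$. This produces a contact point in $B_1(x_0)\times(-1,0)$ with vertex $(p,h)$. At this point $u_\ve\le4$, so $u\le5$. Let $A$ be the set of all these contact points. Then $|V(A)|\ge\fm(B_{1/8}(x_0))/8$.

At almost every point of $A$, the function $u_\ve$ is twice differentiable and satisfies the differential inequality above. The contact property gives $D^2u_\ve\ge-16\sH_2I$ and $\p_tu_\ve\le16$. The differential inequality then gives $D^2u_\ve\le CI$ and $\p_tu_\ve\ge-C$. Hence \eqref{eq-upper} holds there with a universal $K$. By the two parts of Lemma \ref{lem-contact}, $|V(A)|\le C|A|$. The Bishop--Gromov inequality finishes the proof.
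\end{proof}

\begin{lemma}\label{lem-barrier}
Let $0<\theta\le1$, $0<\rho\le r\le1$ and $\theta r^2\le t'-t\le r^2/\theta$. Let $u\ge0$ be a supersolution near $\overline B_{2r}(x)\times[t,t']$. If $u(\cdot,t)\ge1$ on $B_\rho(x)$, then $u(\cdot,t')\ge c(\rho/r)^\gamma$ on $B_r(x)$. The constants $c,\gamma>0$ depend only on $\theta$ and universal quantities.
\end{lemma}

\begin{proof}
Let $\sigma(\tau)=\rho^2+a(\tau-t)$, where $a\in[3\theta,4/\theta]$ is chosen so that $\sigma(t')=4r^2$. Put
\[
w=1-2q_x/\sigma,\qquad\psi=(\rho^2/\sigma)^{\gamma/2}(w^+)^2 .
\]
The function $\psi$ is semiconvex. At almost every point where $w>0$, we have $|\D w|^2=4(1-w)/\sigma$ and $D^2w\ge-2\sH_2I/\sigma$. Therefore
\[
\sigma(\sigma/\rho^2)^{\gamma/2}\big(\cM^-(D^2\psi)-\p_\tau\psi\big)\ge8\lambda(1-w)-(4n\Lambda\sH_2+2a)w+\frac{a\gamma}2w^2 .
\]
The right-hand side is nonnegative for $0\le w\le1$ if $\gamma$ is large. So $\psi$ is a subsolution. Proposition \ref{prop-comp} on $B_{2r}(x)$ gives $u\ge\psi$.
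\end{proof}

\subsection{Proof of the Harnack inequality}
The remaining argument is that of Krylov and Safonov \cite{KS}; see also \cite{IS,KKL}. We include it because it has to be carried out on a metric space. Put
\[
Q(\delta):=B_{5/4+\delta}(x_0)\times\big(\tfrac34-\delta,\tfrac94+\delta\big),\qquad0\le\delta\le\tfrac14 .
\]

\begin{prop}[Weak Harnack inequality]\label{prop-weak}
Let $u\ge0$ be a supersolution in $B_2(x_0)\times(0,4)$, with $u(z^*)\le1$ for some $z^*\in B_1(x_0)\times(3,4)$. There are universal $C,\epsilon>0$ such that
\[
|\{u>\ell\}\cap Q(0)|\le C\ell^{-\epsilon}\,\fm(B_1(x_0))\quad\text{for all }\ell>0 .
\]
\end{prop}

\begin{proof}
We use the cylinders $C_r(x,t)=B_r(x)\times(t-r^2,t+r^2)$, with $(x,t)\in Q(1/4)$ and $r\le1/8$. Call such a cylinder \emph{$\ell$-dense} if $|\{u>\ell\}\cap C_r|\ge(1-\mu')|C_r|$. Apply Lemma \ref{lem-measure} in $K_{r/2}(y,t)$ for $y\in B_{r/2}(x)$, and use volume doubling. For a small universal $\mu'>0$, we find that an $\ell$-dense cylinder satisfies
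\[
u(\cdot,t)>\ell/5\quad\text{on }B_{r/2}(x).
\]
This has two consequences.

First, dense cylinders are small. Apply Lemma \ref{lem-barrier} once to pass from the radius $r/2$ to the radius $1/8$. Then apply it forty more times, with radii $1/16$ and $1/8$, moving the center along shortest paths from $x$ to $x_0$ and from $x_0$ to $x^*$. Use equal time steps ending at $t^*$. We obtain
\begin{equation}\label{eq-small}
1\ge u(z^*)\ge c_0\,\ell\,r^\gamma,
\end{equation}
with $c_0,\gamma$ universal.

Second, for each integer $m\ge1$ there is $M=M(m)>1$ such that $u>\ell/M$ on the \emph{stack}
\[
B_r(x)\times(t+r^2,t+(2m+1)r^2),
\]
whenever the stack lies in $Q(1/4)$. This is again Lemma \ref{lem-barrier}.

We fix $m$ below. Put
\[
r_k=\Big(\frac2{c_0M^{k+1}}\Big)^{1/\gamma},\qquad\delta_k=(2m+2)\sum_{j\ge k}r_j,\qquad E_k=\{u>M^k\}\cap Q(\delta_k),
\]
for $k\ge k_0$, where $k_0$ is so large that $\delta_{k_0}\le1/4$.

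Let $z\in E_{k+1}$. The density of the open set $E_{k+1}$ in $C_r(z)$ is continuous in $r$. It equals $1$ for small $r$, and by \eqref{eq-small} it is less than $1-\mu'$ at $r=r_k$. So it equals $1-\mu'$ at some $r(z)<r_k$. Let $G$ be the union of the cylinders $C_{r(z)}(z)$, $z\in E_{k+1}$. Then $G\supset E_{k+1}$. By Vitali's lemma and doubling, $|G\setminus E_{k+1}|\ge c_1|E_{k+1}|$ with a universal $c_1>0$.

These cylinders are $M^{k+1}$-dense, and their stacks lie in $Q(\delta_k)$. Hence the stacks lie in $E_k$. For any bounded family of intervals,
\[
\Big|\bigcup_i(a_i-h_i,a_i)\Big|\le\frac{m+1}m\Big|\bigcup_i(a_i,a_i+mh_i)\Big| .
\]
Indeed, the intervals which contribute to a component $(\alpha,\beta)$ of the right-hand union give left-hand intervals contained in $(\alpha-(\beta-\alpha)/m,\beta)$. By Fubini's theorem,
\[
(1+c_1)|E_{k+1}|\le|G|\le\frac{m+1}m|E_k| .
\]
Choose $m>1/c_1$. Then $|E_k|$ decays geometrically at a universal rate, and the proposition follows.
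\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-PHI}]
By homogeneity and continuity, it suffices to assume that $|f|\le1$ and that $u(z^*)\le1$ for some $z^*\in B_1(x_0)\times(3,4)$, and to bound $u$ on $K_1(x_0,2)$ by a universal constant. The function $(u+t)/5$ satisfies the hypotheses of Proposition \ref{prop-weak}. Hence
\begin{equation}\label{eq-tail}
|\{u>\ell\}\cap Q(0)|\le C\ell^{-\epsilon}\,\fm(B_1(x_0)).
\end{equation}

Let $\ell=u(z_1)\ge100$, $r\le1$ and $\overline{K_r(z_1)}\subset Q(0)$. Suppose that $S:=\sup_{K_r(z_1)}u\le21\ell/20$. The function
\[
v=S-u+(t-t_1+r^2)
\]
is a supersolution. It is nonnegative on $K_r(z_1)$, and $v(z_1)\le3\ell/50$. By Lemma \ref{lem-measure}, $v\le3\ell/10$ on a subset of $K_r(z_1)$ of measure at least $\mu|K_r(z_1)|$. On this subset $u>\ell/2$. Now \eqref{eq-tail} and the Bishop--Gromov inequality give $r^{n+2}\le C\ell^{-\epsilon}$.

Consequently there is a universal $C_1$ such that, for $r=C_1\ell^{-\epsilon/(n+2)}$, the cylinder $K_r(z_1)$ contains a point $z_2$ with $u(z_2)>21\ell/20$. This holds as long as $r\le 1$ and the closed cylinder lies in $Q(0)$.

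If $z_1\in K_1(x_0,2)$ and $u(z_1)$ exceeds a large universal constant, we can repeat this step indefinitely, because the sum of the successive radii is less than $1/8$. We obtain a sequence in a compact subset of $Q(0)$ along which $u$ is unbounded. This contradicts the continuity of $u$.
\end{proof}

\end{document}
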